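\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\title{Quantum Troesch Complexes and Principal Nilpotents at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deturck constructed quantum Troesch complexes at third roots of unity and asked
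whether they exist at roots of unity of odd order \(\ell>3\).
If \(\ell\) is composite, we show that they exist over no field and in no
positive degree. If \(\ell\) is prime, we show that they exist in all degrees,
in characteristic zero and in every positive characteristic outside a finite
set depending only on \(\ell\). They are unique up to isomorphism.
The differentials come from a single element of quantum \(\gl_\ell\), obtained
by lifting the principal nilpotent from characteristic \(\ell\).
\end{abstract}

\section*{Introduction}

Many computations with the strict polynomial functors of Friedlander and Suslin
\cite{FS} require injective coresolutions of Frobenius twists. In characteristic
\(p\), Troesch \cite{Tr} constructed such coresolutions for the twisted symmetric
powers, in the form of \(p\)-complexes. Touz\'e used them to study extensions
between twisted functors \cite{T2}. They also underlie his construction of the
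universal classes \cite{T1}, which enter the proof of cohomological finite
generation \cite{TvdK}.

Quantum polynomial functors were introduced by Hong and Yacobi \cite{HY}. When
\(q\) is a root of unity of odd order \(\ell\), each strict polynomial functor
\(F\) has a quantum Frobenius twist \(F^{(1)_q}\); see \cite{D1}. The analogue of
the graded functor used by Troesch is
\[
 B_N=\bigoplus_{\alpha_1+\cdots+\alpha_\ell=N}
 S_q^{\alpha_1}\otimes\cdots\otimes S_q^{\alpha_\ell},
 \qquad \deg\alpha=\sum_{i=1}^{\ell}(i-1)\alpha_i .
\]
Deturck \cite{D2} calls a \emph{quantum Troesch complex} an
\(\ell\)-coresolution of \(S^{d(1)_q}\) whose underlying graded functor is
\(B_{\ell d}\). He proved that such complexes yield a twisting spectral sequence
for extensions between quantum Frobenius twists, and he constructed them for
\(\ell=3\). His construction uses a specially deformed product on
\(\bigoplus_NB_N\) and does not cover \(\ell=5\). Existence for \(\ell>3\) is
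posed as Problem~1.3 in \cite{D2}.

We show that the answer is governed by the primality of \(\ell\). For composite
\(\ell\) it is negative over every field. The obstruction is the value of a
Gaussian polynomial at a root of unity whose order is a proper divisor of
\(\ell\).

For prime \(\ell\) we work without a product. The quantum group of \(\gl_\ell\)
acts on \(B_N\) by natural transformations, and we look for the differential
inside this quantum group. Let \(\zeta\) be a primitive complex \(\ell\)-th root
of unity. Modulo \(\zeta-1\), a suitable integral form becomes the enveloping
algebra of \(\gl_\ell(\F_\ell)\), and Troesch's differential is the principal
nilpotent \(e=\sum_iF_i\). Starting from \(e\), we solve
\[
 \delta^\ell=F_1^\ell+\cdots+F_{\ell-1}^\ell
\]
modulo all powers of \(\zeta-1\). The obstructions have positive degree, whereas
the cohomology of \(\ad e\) is concentrated in nonpositive degrees. The
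right-hand side acts as zero on tensor space, so the limit is an
\(\ell\)-differential. Its exactness in all degrees reduces to the invertibility
of one element in an algebra of finite rank. This allows us to pass to other
characteristics uniformly in \(d\).

Thus, for each odd \(\ell>1\) and all but finitely many characteristics,
including characteristic zero,
\[
 \text{quantum Troesch complexes exist for all }d
 \quad\Longleftrightarrow\quad \ell\text{ is prime}.
\]
In particular, the hypothesis of \cite[Theorem~1.2]{D2} holds for prime \(\ell\)
in these characteristics, also when \(d\) exceeds the characteristic. For prime
\(\ell\geq5\) we do not determine the finitely many excluded characteristics, and
we do not know whether existence actually fails in any of them.

Section~\ref{sec:conv} fixes notation and states the main theorem.
Part~\ref{part:comp} treats composite order, and Part~\ref{part:prime} treats
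prime order. There, Section~\ref{sec:form} introduces the integral form,
Section~\ref{sec:crit} proves the exactness criterion, and
Section~\ref{sec:lift} constructs \(\delta\). Section~\ref{sec:desc} establishes
uniqueness and descent, and Section~\ref{sec:end} completes the proof.

\section{Conventions, \(\ell\)-complexes, and the main theorem}
\label{sec:conv}

\subsection{Quantum polynomial functors}

Let \(\ell>1\) be odd, and let \(\Bbbk\) be a field containing a primitive
\(\ell\)-th root of unity \(q\). Let \(V_n\) have basis \(v_1,\ldots,v_n\). The
Hecke algebra \(\cH_N\) acts on \(V_n^{\otimes N}\), its generator \(T_r\) acting
on the factors \(r,r+1\) by
\begin{equation}\label{eq:R}
 v_i\otimes v_j\longmapsto
 \begin{cases}
  v_j\otimes v_i,&i<j,\\
  q\,v_i\otimes v_i,&i=j,\\
  v_j\otimes v_i+(q-q^{-1})\,v_i\otimes v_j,&i>j.
 \end{cases}
\end{equation}
A quantum polynomial functor \(F\) of degree \(N\) is a linear functor from the
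category of the \(\cH_N\)-modules \(V_n^{\otimes N}\) to finite-dimensional vector
spaces. Its value on \(V_n^{\otimes N}\) is written \(F(n)\).

For a composition \(\alpha\) of \(N\), with zero parts allowed, let
\(\cH_\alpha\subseteq\cH_N\) be the parabolic subalgebra. The functor
\(S_q^\alpha=\bigotimes_iS_q^{\alpha_i}\) sends \(V_n^{\otimes N}\) to its largest
quotient on which the generators of \(\cH_\alpha\) act by \(q\). The functor
\(B_N=\bigoplus_{j\geq0}B_N^j\) is graded as in the introduction, so
\(B_N^0=S_q^N\).

The monomials \(v_1^{\mu_1}\cdots v_n^{\mu_n}\) with \(|\mu|=N\) form a basis of
\(S_q^N(n)\), and they have distinct weights. Write \(\ell\mid\mu\) if \(\ell\)
divides every \(\mu_i\), and put
\[
 Z_N(n):=\operatorname{span}\{v_1^{\mu_1}\cdots v_n^{\mu_n}
 \;:\;|\mu|=N,\ \ell\mid\mu\}\subseteq S_q^N(n).
\]
In particular, \(Z_N=0\) when \(\ell\nmid N\). We use the following facts from
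\cite{HY,D1}, which are collected in \cite[Sections 1, 2.1 and 2.2]{D2}.
\begin{enumerate}[label=(P\arabic*)]
\item For \(n\geq N\), the evaluation \(F\mapsto F(n)\) is an equivalence onto the
finite-dimensional modules over the \(q\)-Schur algebra
\(\End_{\cH_N}(V_n^{\otimes N})\).
\item Every \(S_q^\alpha\) is injective.
\item The twist \(S^{d(1)_q}\) embeds in \(S_q^{\ell d}\), and its weights are the
compositions of \(\ell d\) divisible by \(\ell\). Hence \(Z_{\ell d}\) is a
subfunctor, and it is the only subfunctor of \(S_q^{\ell d}\) isomorphic to
\(S^{d(1)_q}\).
\end{enumerate}

\subsection{Troesch differentials}

An \emph{\(\ell\)-complex} is a graded object \(C=\bigoplus_{j\geq0}C^j\) with an
endomorphism \(\delta\) of degree one such that \(\delta^\ell=0\). For
\(0<s<\ell\), set \(H_{[s]}(C)=\ker\delta^s/\im\delta^{\ell-s}\). The
\(\ell\)-complex is an \emph{\(\ell\)-coresolution} of \(F\) if each
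\(H_{[s]}(C)\) is isomorphic to \(F\), placed in degree zero.

Consider a finite-dimensional vector space with an operator \(t\) such that
\(t^\ell=0\). We call it \emph{free} if all Jordan blocks of \(t\) have size
\(\ell\). This is equivalent to \(\ker t=\im t^{\ell-1}\), and it implies
\(\ker t^s=\im t^{\ell-s}\) for \(0<s<\ell\).

\begin{definition}[Troesch differential]
A \emph{Troesch differential} on \(B_N\) is a natural endomorphism \(\delta\) of
degree one such that \(\delta^\ell=0\), \(\delta(Z_N)=0\), and \(B_N(n)/Z_N(n)\) is
free for every \(n\).
\end{definition}

\begin{lemma}\label{lem:reform}
An endomorphism \(\delta\) makes \(B_{\ell d}\) an \(\ell\)-coresolution of
\(S^{d(1)_q}\) if and only if it is a Troesch differential.
\end{lemma}

\begin{proof}
Write \(B=B_{\ell d}\) and \(Z=Z_{\ell d}\). Both conditions imply
\(\delta(Z)=0\), the first by (P3). When \(\delta(Z)=0\), the groups
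\(H_{[s]}(B)\) and \(H_{[s]}(B/Z)\) agree in positive degrees. In degree zero they
are \(\ker(\delta^s|_{B^0})\) and \(\ker(\delta^s|_{B^0})/Z\). The assertion now
follows from (P3).
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Quantum Troesch complexes]\label{thm:main}
Let \(\ell>1\) be odd.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(\ell\) is composite, then \(B_{\ell d}\) has no Troesch differential,
for any \((\Bbbk,q)\) and any \(d\geq1\).
\item If \(\ell\) is prime, there is an integer \(m_\ell\geq1\) with the following
property. For every \((\Bbbk,q)\) with \(m_\ell\neq0\) in \(\Bbbk\), and every
\(N\geq0\), the functor \(B_N\) has a Troesch differential.
\item Any two Troesch differentials on \(B_N\) are conjugate by an automorphism of
the graded functor \(B_N\).
\end{enumerate}
\end{theorem}

When \(\ell\nmid N\), part (b) makes \(B_N\) an acyclic \(\ell\)-complex, as in
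the classical case.

\part{Composite order}\label{part:comp}

\section{The cyclotomic obstruction}

Each \(S_q^\alpha(1)\) is one-dimensional. The Hilbert series
\(G_N(t)=\sum_j\dim B_N^j(1)\,t^j\) is therefore the Gaussian polynomial
determined by
\begin{equation}\label{eq:gauss}
 \sum_{N\geq0}G_N(t)z^N=\prod_{i=0}^{\ell-1}\frac1{1-t^iz}.
\end{equation}
The evaluation used below is a case of the classical \(q\)-Lucas theorem.

\begin{proposition}\label{prop:obstruction}
If \(d\geq1\) and \(B_{\ell d}\) has a Troesch differential, then \(\ell\) is prime.
\end{proposition}

\begin{proof}
The space \(Z_{\ell d}(1)\) is one-dimensional and has degree zero. The quotient
\(B_{\ell d}(1)/Z_{\ell d}(1)\) is free, and it has a homogeneous Jordan basis.
Hence
\begin{equation}\label{eq:congruence}
 G_{\ell d}(t)\in1+(1+t+\cdots+t^{\ell-1})\,\Z[t].
\end{equation}
Suppose that \(\ell=ab\) with \(a,b>1\). Let \(\omega\in\mathbb C\) be a primitive
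\(a\)-th root of unity. By \eqref{eq:congruence}, \(G_{\ell d}(\omega)=1\). At
\(t=\omega\), however, the right-hand side of \eqref{eq:gauss} is
\((1-z^a)^{-b}\). Taking the coefficient of \(z^{abd}\) gives
\[
 G_{\ell d}(\omega)=\binom{bd+b-1}{b-1}>1,
\]
a contradiction.
\end{proof}

The grading is needed here. For \(\ell=9\) and \(d=1\), the total dimension
\(\binom{17}{8}=24310\) is congruent to \(1\) modulo \(9\), while
\(G_9(\omega)=10\) at a primitive cube root of unity.

\part{Prime order}\label{part:prime}

In this part \(\ell\) is an odd prime, except in Section~\ref{sec:desc}, where
primality is not used. Let \(\zeta\) be a primitive complex \(\ell\)-th root of
unity, and put
\[
 \pi=\zeta-1,\qquad \cO=\Z_\ell[\zeta].
\]
Then \(\Z[\zeta]/(\pi)=\F_\ell\), and \(\cO\) is the \(\pi\)-adic completion of
\(\Z[\zeta]\).

\section{An integral form of quantum \(\gl_\ell\)}\label{sec:form}

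\subsection{The algebra and its finite quotient}

Let \(U_v(\gl_\ell)\) be the quantum enveloping algebra over \(\mathbb Q(v)\), with
its usual generators \(E_i,F_i\) for \(1\leq i<\ell\) and \(K_j^{\pm1}\) for
\(1\leq j\leq\ell\). Put
\[
 \widetilde K_i=K_iK_{i+1}^{-1},\qquad H_j=\frac{K_j-1}{v-1},
 \qquad \A=\Z[v^{\pm1},(v+1)^{-1}].
\]
We use the coproduct
\begin{equation}\label{eq:coproduct}
\begin{aligned}
 \Delta E_i&=E_i\otimes1+\widetilde K_i^{-1}\otimes E_i,
 &\Delta K_j&=K_j\otimes K_j,\\
 \Delta F_i&=1\otimes F_i+F_i\otimes\widetilde K_i,
 &\Delta H_j&=H_j\otimes1+K_j\otimes H_j .
\end{aligned}
\end{equation}
Let \(U_\A\) be the \(\A\)-subalgebra generated by the \(E_i,F_i,K_j^{\pm1},H_j\).
It is a form of De Concini--Kac type: no divided powers are adjoined.

We recall its structure. Let \(U^+_\A\) and \(U_\A^-\) be generated by the \(E_i\)
and by the \(F_i\), respectively. In type \(A\), the root vectors are iterated
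\(v\)-commutators, and their straightening relations have coefficients in
\(\Z[v^{\pm1}]\). By the PBW theorem, the ordered monomials in the root vectors are
therefore \(\A\)-bases of \(U_\A^\pm\); see \cite{Y,L}. Put
\[
 U_\A^0=\A[H_1,\ldots,H_\ell][K_1^{-1},\ldots,K_\ell^{-1}].
\]
This is a localized polynomial ring, and it contains \([E_i,F_i]\) because \(v+1\)
is inverted. The defining relations give \(U_\A=U_\A^-U_\A^0U_\A^+\). The
triangular decomposition over \(\mathbb Q(v)\) then gives
\begin{equation}\label{eq:triangular}
 U_\A\cong U_\A^-\otimes_\A U_\A^0\otimes_\A U_\A^+ .
\end{equation}
In particular, \(U_\A\) is flat over \(\A\). At \(v=1\), the root vectors and the
\(H_j\) specialize, up to sign, to the matrix units. Thus \(U_\A/(v-1)\) is the
enveloping algebra of \(\gl_\ell(\Z[1/2])\).

Since \(1+\zeta\) is a unit of \(\Z[\zeta]\), we may set
\(U=\Z[\zeta]\otimes_\A U_\A\) with \(v\mapsto\zeta\). Grade \(U\) by
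\[
 \deg F_i=1,\qquad \deg E_i=-1,\qquad \deg K_j=\deg H_j=0,
\]
and put
\[
 e=F_1+\cdots+F_{\ell-1},\qquad c=F_1^\ell+\cdots+F_{\ell-1}^\ell .
\]
We need three properties of \(U\).
\begin{enumerate}[label=(U\arabic*)]
\item \(U\) is torsion-free over \(\Z[\zeta]\).
\item \(\overline U=U/\pi U\) is the enveloping algebra of \(\gl_\ell(\F_\ell)\),
with its usual coproduct.
\item \(c\) is central in \(U\).
\end{enumerate}
The first two follow from the preceding paragraph. For the third, each
\(F_i^\ell\) is central over \(\mathbb Q(\zeta)\) by \cite[Section~3]{DK}, and
hence in \(U\) by (U1).

Let \(V\) be the free \(\Z[\zeta]\)-module with basis \(v_1,\ldots,v_\ell\), graded
by \(\deg v_i=i-1\). It is a graded \(U\)-module through
\[
 E_iv_{i+1}=v_i,\qquad F_iv_i=v_{i+1},\qquad H_jv_j=v_j,
\]
these operators being zero on the other basis vectors. The action of \(U\) on
\(V^{\otimes N}\) commutes with the Hecke action \eqref{eq:R}, with \(q=\zeta\)
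\cite{J}. Let \(\mathbf u\) be the quotient of \(U\) by the common annihilator of
all \(V^{\otimes N}\), \(N\geq0\). It is a graded algebra.

\begin{lemma}\label{lem:finite}
The algebra \(\mathbf u\) is a finitely generated \(\Z[\zeta]\)-module, and \(c\)
maps to zero in \(\mathbf u\).
\end{lemma}

\begin{proof}
If \(X\) is a root vector, then \(X^\ell=[\ell]_v!\,X^{(\ell)}\). The divided power
\(X^{(\ell)}\) lies in Lusztig's integral form \cite{L}, which preserves the
standard \(\A\)-lattice in every tensor power. Since \([\ell]_\zeta=0\), we get
\(X^\ell=0\) in \(\mathbf u\). In particular, \(c=0\) in \(\mathbf u\).

On a tensor power, \(H_j\) is diagonal, with eigenvalues among the \(\ell\) numbers
\((\zeta^a-1)/(\zeta-1)\). It therefore satisfies a monic equation over
\(\Z[\zeta]\) in \(\mathbf u\). Finally, \(K_j=1+\pi H_j\) and \(K_j^\ell=1\) in
\(\mathbf u\). By \eqref{eq:triangular}, finitely many ordered monomials span
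\(\mathbf u\).
\end{proof}

For a commutative \(\Z[\zeta]\)-algebra \(R\), the subscript \(R\) denotes
extension of scalars. Thus \(\mathbf u_R=R\otimes\mathbf u\) acts on every
\(U_R\)-subquotient of every \(V_R^{\otimes N}\).

\subsection{The action on \(B_N\)}

View \(\Bbbk\) as a \(\Z[\zeta]\)-algebra through \(\zeta\mapsto q\). Write
\(S^\mu\) for the graded \(U_\Bbbk\)-module
\(S_q^\mu(\ell)=S^{\mu_1}\otimes\cdots\otimes S^{\mu_n}\).

\begin{lemma}\label{lem:action}
The algebra \(U_\Bbbk\) acts on \(B_N\) by natural transformations, compatibly with
the gradings. For every \(n\), there is an isomorphism of graded
\(U_\Bbbk\)-modules
\[
 B_N(n)\cong\bigoplus_{\mu_1+\cdots+\mu_n=N}S^\mu .
\]
It identifies \(Z_N(n)\) with the sum of the degree zero parts of those \(S^\mu\)
for which \(\ell\mid\mu\).
\end{lemma}

\begin{proof}
Use the anti-automorphism of \(\cH_N\) fixing the \(T_r\) to form the functor
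\[
 n\longmapsto V_\Bbbk^{\otimes N}\otimes_{\cH_N}V_n^{\otimes N}.
\]
The algebra \(U_\Bbbk\) acts on the first factor, and this action is natural in
the second.

By \eqref{eq:R}, the weight space of weight \(\alpha\) in a tensor power is induced
from the character \(T_r\mapsto q\) of \(\cH_\alpha\). In the first factor, this
weight space has degree \(\deg\alpha\). Decomposing the first factor into weight
spaces therefore identifies the functor with \(\bigoplus_\alpha S_q^\alpha=B_N\).
Decomposing the second factor identifies its value at \(n\) with
\(\bigoplus_\mu S^\mu\). The degree zero part of \(S^\mu\) is spanned by the image
of \(v_1^{\otimes N}\), which corresponds to the monomial
\(v_1^{\mu_1}\cdots v_n^{\mu_n}\) in \(B_N^0(n)\).
\end{proof}

\section{Principal elements and an exactness criterion}\label{sec:crit}

Let \(h\in\End(V)\) send \(v_\ell\) to \(v_1\) and the other basis vectors to zero.
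For \(\delta\in U_R\), let \(D\) be the image of \(\Delta(\delta)\) in
\(\End_R(V_R)\otimes_R\mathbf u_R\), and put
\[
 w(\delta)=\sum_{i=0}^{\ell-1}D^i(h\otimes1)D^{\ell-1-i}.
\]

\begin{definition}[Principal element]
An element \(\delta\in U_R\) of degree one is \emph{principal} if
\(\delta^\ell=0\) in \(\mathbf u_R\) and \(w(\delta)\) is invertible in
\(\End_R(V_R)\otimes_R\mathbf u_R\).
\end{definition}

Principal elements remain principal under every change of the base ring.

\begin{lemma}\label{lem:e}
The element \(e\in\overline U=U_{\F_\ell}\) is principal. More precisely,
\(e^\ell=c\) in \(\overline U\) and \(w(e)=1\).
\end{lemma}

\begin{proof}
For \(x\in\gl_\ell(\F_\ell)\), let \(x^{[\ell]}\) be its \(\ell\)-th power as a
matrix. By Jacobson's formula, \(x\mapsto x^\ell-x^{[\ell]}\) is an additive map to
\(\overline U\). Since \(e^{[\ell]}=F_i^{[\ell]}=0\), we obtain \(e^\ell=c\). This
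vanishes in \(\mathbf u_{\F_\ell}\) by Lemma~\ref{lem:finite}.

Every associative \(\F_\ell\)-algebra satisfies
\begin{equation}\label{eq:ad}
 (\ad x)^{\ell-1}(y)=\sum_{i=0}^{\ell-1}x^iyx^{\ell-1-i}.
\end{equation}
Here \(D=e\otimes1+1\otimes e\), and \(1\otimes e\) commutes with
\(\End(V)\otimes1\). Two applications of \eqref{eq:ad} give
\[
 w(e)=(\ad e)^{\ell-1}(h)\otimes1=\sum_{i=0}^{\ell-1}e^ihe^{\ell-1-i}\otimes1.
\]
The operator \(e^ihe^{\ell-1-i}\) is the coordinate projection onto \(v_{i+1}\), so
the sum is \(1\).
\end{proof}

For the rest of this section, let \(k\) be any field that is a
\(\Z[\zeta]\)-algebra, and let \(q\) be the image of \(\zeta\). We allow
\(k=\F_\ell\) and \(q=1\), in which case the \(S^\mu\) are ordinary tensor products
of symmetric powers. We write \(V\) for \(V_k\).

Call a \(U_k\)-module \emph{admissible} if it is a subquotient of some
\(V^{\otimes N}\). Tensor products of admissible modules are admissible. Fix a
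principal element \(\delta\in U_k\). Then \(\delta^\ell\) vanishes on all admissible
modules, and freeness will refer to the operator \(\delta\). The next lemma is a
form of Higman's criterion \cite{H}.

\begin{lemma}\label{lem:higman}
If \(M\) is admissible, then \(V\otimes M\) is free.
\end{lemma}

\begin{proof}
The algebra \(\End(V)\otimes\mathbf u_k\) acts on \(V\otimes M\), and \(\delta\)
acts as \(D\). Write \(w=w(\delta)\). As operators on \(V\otimes M\),
\[
 Dw-wD=D^\ell(h\otimes1)-(h\otimes1)D^\ell=0.
\]
If \(Dy=0\), then \(wy=D^{\ell-1}(h\otimes1)y\), and so
\(y=D^{\ell-1}w^{-1}(h\otimes1)y\). Hence \(\ker D=\im D^{\ell-1}\).
\end{proof}

The following proof adapts the Koszul argument of Almkvist and Fossum \cite{AF} for
cyclic groups of prime order.

\begin{proposition}[Jordan type of symmetric powers]\label{prop:jordan}
If \(\ell\nmid\mu\), then \(S^\mu\) is free. If \(\ell\mid\mu\), then \(\delta\)
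kills the one-dimensional degree zero part of \(S^\mu\), and the part of positive
degree is free.
\end{proposition}

\begin{proof}
\emph{Step 1: the Koszul complex.}
Let \(\Lambda^i\subseteq V^{\otimes i}\) be the subspace on which every \(T_r\) acts
by \(-q^{-1}\). It is a \(U_k\)-submodule of dimension \(\binom\ell i\). The algebra
\(\bigoplus_NS^N\) is the quantum polynomial ring, with relations
\(v_jv_i=qv_iv_j\) for \(i<j\), and its space of quadratic relations is
\(\Lambda^2\). It has a PBW basis and is therefore Koszul \cite{P}. For \(N>0\) we
thus have an exact sequence of \(U_k\)-modules
\begin{equation}\label{eq:koszul}
 0\to\Lambda^\ell\otimes S^{N-\ell}\to\Lambda^{\ell-1}\otimes S^{N-\ell+1}
 \to\cdots\to\Lambda^1\otimes S^{N-1}\to S^N\to0,
\end{equation}
where \(S^j=0\) for \(j<0\).

For \(0<i<\ell\) we have \([i]_q!\neq0\), so the \(q\)-antisymmetrizer makes
\(\Lambda^i\) a direct summand of \(V^{\otimes i}\). By Lemma~\ref{lem:higman},
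\(\Lambda^i\otimes M\) is then free for every admissible \(M\).

The module \(L=\Lambda^\ell\) is one-dimensional. On it, \(E_i\) and \(F_i\) act by
\(0\), \(K_j\) by \(q\), and \(H_j\) by \(1\). By \eqref{eq:coproduct}, the flip is
an isomorphism \(L\otimes M\cong M\otimes L\) for every \(M\).

\emph{Step 2: periodicity.}
Write \(X\approx Y\) if \(X\) and \(Y\) have the same Jordan blocks of size less
than \(\ell\), counted with multiplicity and ignoring degrees. Suppose that
\(0\to X\to P\to Y\to0\) is exact and \(P\) is free. Then the blocks of size
\(s<\ell\) in \(X\) correspond bijectively to the blocks of size \(\ell-s\) in
\(Y\).

Tensor \eqref{eq:koszul} on the right with an admissible module \(M\). The
\(\ell-1\) middle terms become free, and \(\ell-1\) is even. Consequently,
\begin{equation}\label{eq:period}
 S^N\otimes M\approx S^{N-\ell}\otimes M\otimes L\qquad(N>0).
\end{equation}
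Iterating, \(S^N\otimes M\) is free if \(\ell\nmid N\), and
\(S^{\ell a}\otimes M\approx M\otimes L^{\otimes a}\). Apply this to the factors of
\(S^\mu\), from left to right. We find that \(S^\mu\) is free if \(\ell\nmid\mu\),
and that \(S^\mu\approx L^{\otimes|\mu|/\ell}\) if \(\ell\mid\mu\). In the second
case, \(S^\mu\) has one block of size one, and all its other blocks have size
\(\ell\).

\emph{Step 3: the block of size one.}
In \(S^m\), for \(m\geq1\), we have
\[
 F_1(v_1^m)=(1+q^2+\cdots+q^{2(m-1)})\,v_1^{m-1}v_2 .
\]
This vanishes when \(\ell\mid m\). Hence, if \(\ell\mid\mu\), all \(E_i\) and \(F_i\)
kill the vector \(b=v_1^{\mu_1}\otimes\cdots\otimes v_1^{\mu_n}\) that spans the
degree zero part of \(S^\mu\). Thus \(kb\) is a submodule. Since \(\delta\) has
degree one, \(\delta b=0\). The part of positive degree is a \(\delta\)-stable
complement to \(kb\), and it is free by Step~2.
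\end{proof}

\begin{proposition}[Exactness criterion]\label{prop:criterion}
A principal element of \(U_\Bbbk\) acts as a Troesch differential on every \(B_N\).
\end{proposition}

\begin{proof}
Combine Lemma~\ref{lem:action} with Proposition~\ref{prop:jordan}.
\end{proof}

\section{Lifting the principal nilpotent}\label{sec:lift}

For \(k=\F_\ell\) and \(\delta=e\), Proposition~\ref{prop:jordan} is Troesch's
theorem \cite{Tr} for the first Frobenius twist. We apply it to the adjoint
representation.

\begin{lemma}[Vanishing of the obstruction]\label{lem:vanish}
If \(y\in\overline U\) has degree \(\ell\) and commutes with \(e\), then
\(y=(\ad e)^{\ell-1}(z)\) for some \(z\in\overline U\) of degree one.
\end{lemma}

\begin{proof}
Work over \(\F_\ell\), and put \(t=\ad e\). Then \(t^\ell=\ad(e^\ell)=\ad c=0\) on
\(\overline U\).

Identify \(\gl_\ell\) with \(V\otimes V^*\). For \(0\leq a<\ell\),
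\[
 t^a(v_1\otimes v_j^*)\in v_{a+1}\otimes v_j^*
 +\operatorname{span}(v_1,\ldots,v_a)\otimes V^* .
\]
These elements therefore form a basis. Since \(v_1\otimes v_j^*\) has degree
\(1-j\), the graded \(\F_\ell[t]\)-module \(\gl_\ell\) is a direct sum of \(\ell\)
copies of \(V\), with degrees lowered by \(0,1,\ldots,\ell-1\).

On the symmetric algebra \(S(\gl_\ell)\), the operator \(t\) acts as a derivation.
Hence \(S^m(\gl_\ell)\) is the direct sum of the modules \(S^\mu\) with
\(\mu_1+\cdots+\mu_\ell=m\), where the degrees of \(S^\mu\) are lowered by
\(\sum_j(j-1)\mu_j\). By Lemma~\ref{lem:e} and Proposition~\ref{prop:jordan}, it is
the direct sum of a graded free module and a module concentrated in nonpositive
degrees. In particular,
\begin{equation}\label{eq:gr}
 \ker t=\im t^{\ell-1}\quad\text{in the degree \(\ell\) part of }S^m(\gl_\ell).
\end{equation}

The PBW filtration of \(\overline U\) is compatible with the grading and with \(t\),
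and its associated graded algebra is \(S(\gl_\ell)\). Suppose that \(y\) lies in the
\(m\)-th filtered piece. By \eqref{eq:gr}, there is an element \(z'\) of degree one
in that piece such that \(y-t^{\ell-1}z'\) lies in the \((m-1)\)-st piece. This
difference is again killed by \(t\), because \(t^\ell=0\). Induction on \(m\)
completes the proof.
\end{proof}

\begin{theorem}[A quantum principal nilpotent]\label{thm:lift}
There is a principal element \(\delta\in U_\cO\) with \(\delta\equiv e\pmod\pi\).
\end{theorem}

\begin{proof}
We construct elements \(\delta_n\in U\) of degree one, for \(n\geq1\), such that
\[
 \delta_1=e,\qquad \delta_{n+1}\equiv\delta_n\pmod{\pi^n},
 \qquad \delta_n^\ell\equiv c\pmod{\pi^n}.
\]
The last congruence holds for \(n=1\) by Lemma~\ref{lem:e}.

Given \(\delta_n\), write \(\delta_n^\ell-c=\pi^ny\), with \(y\) of degree \(\ell\).
The left-hand side commutes with \(\delta_n\) by (U3). Hence \(y\) commutes with
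\(\delta_n\) by (U1), and the image of \(y\) in \(\overline U\) commutes with \(e\).
By Lemma~\ref{lem:vanish} and \eqref{eq:ad}, there is an element \(z\in U\) of degree
one with
\[
 y\equiv\sum_{i=0}^{\ell-1}e^ize^{\ell-1-i}\pmod\pi .
\]
Put \(\delta_{n+1}=\delta_n-\pi^nz\). Since \(2n\geq n+1\),
\[
 \delta_{n+1}^\ell\equiv\delta_n^\ell-\pi^n\sum_{i=0}^{\ell-1}e^ize^{\ell-1-i}
 \equiv c\pmod{\pi^{n+1}}.
\]

By Lemma~\ref{lem:finite}, \(\mathbf u_\cO\) is a finitely generated \(\cO\)-module,
so it is \(\pi\)-adically complete and separated. The images of the \(\delta_n\)
converge to an element of degree one that is congruent to \(e\) modulo \(\pi\). Its
\(\ell\)-th power is the image of \(c\), which is zero. Lift this limit to
\(\delta=e+\pi x\in U_\cO\), with \(x\) of degree one.

By Lemma~\ref{lem:e}, \(w(\delta)\equiv1\pmod\pi\) in the complete algebra
\(\End(V_\cO)\otimes\mathbf u_\cO\). Hence \(w(\delta)\) is invertible.
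\end{proof}

\section{Uniqueness and descent}\label{sec:desc}

\begin{proposition}\label{prop:descent}
Any two Troesch differentials on \(B_N\) are conjugate by a graded automorphism. If
\(B_N\) has a Troesch differential over a finite extension \(\Bbbk'\) of \(\Bbbk\),
then it has one over \(\Bbbk\).
\end{proposition}

\begin{proof}
By (P1), we may work with modules over a finite-dimensional algebra. Put
\(C=B_N/Z_N\). Then \(C^j=0\) for \(j<0\), and \(C^j=B_N^j\) is injective for
\(j\geq1\).

A \emph{partial differential of length \(j\)} is a sequence of homomorphisms
\(\delta\colon C^i\to C^{i+1}\), \(0\leq i<j\), such that
\[
 \ker(\delta|_{C^i})=\delta^{\ell-1}(C^{i-\ell+1})\qquad(0\leq i<j).
\]
A Troesch differential is the same as such a sequence defined for all \(i\geq0\).
A partial differential of length \(j\) determines the module
\[
 Q^j=C^j/\delta^{\ell-1}(C^{j-\ell+1}).
\]
Its extensions to length \(j+1\) correspond to the monomorphisms \(Q^j\to C^{j+1}\).

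\emph{Uniqueness.}
Two monomorphisms from a module \(Q\) into an injective module \(I\) differ by an
automorphism of \(I\). Indeed, each of them decomposes \(I\) into an injective hull
of \(Q\) and a complement, and the two complements are isomorphic by the
Krull--Schmidt theorem. By induction on \(j\), any two partial differentials of
length \(j\) are conjugate by automorphisms of \(C^1,\ldots,C^j\). This proves the
first assertion.

\emph{Descent.}
Suppose that a partial differential of length \(j\) has been constructed over
\(\Bbbk\). After extension of scalars, it is conjugate to the truncation of the given
Troesch differential. Therefore \(Q^j\otimes\Bbbk'\) embeds in
\(C^{j+1}\otimes\Bbbk'\).

Put \(r=[\Bbbk':\Bbbk]\). Restricting scalars, \((Q^j)^{\oplus r}\) embeds in
\((C^{j+1})^{\oplus r}\). Comparing multiplicities of simple modules, the socle of
\(Q^j\) embeds in \(C^{j+1}\). By injectivity, this embedding extends to \(Q^j\). The
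extension is a monomorphism, because its kernel meets the socle trivially. Thus the
partial differential extends to length \(j+1\) over \(\Bbbk\). Induction on \(j\)
proves the second assertion.
\end{proof}

\section{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Proposition~\ref{prop:obstruction}, and part (c) is contained in
Proposition~\ref{prop:descent}.

Let \(\ell\) be prime, and let \(\delta\in U_\cO\) be given by
Theorem~\ref{thm:lift}. The ring \(\cO\) is the union of its finitely generated
\(\Z[\zeta]\)-subalgebras, and tensor products commute with direct limits. Hence
there is one such subalgebra \(R\) over which \(\delta\) and \(w(\delta)^{-1}\) are
defined and satisfy their defining identities. Thus \(U_R\) contains a principal
element.

By generic freeness, there is a nonzero \(f\in\Z[\zeta]\) such that \(R[1/f]\) is a
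free \(\Z[\zeta][1/f]\)-module. It is nonzero because \(R\) is a domain containing
\(\Z[\zeta]\). Let \(m_\ell\) be the absolute value of the norm of \(f\). None of
these choices involves \(N\), \(\Bbbk\) or \(q\).

Now suppose that \(m_\ell\neq0\) in \(\Bbbk\). The homomorphism
\(\Z[\zeta]\to\Bbbk\), \(\zeta\mapsto q\), sends \(f\) to a unit, since \(f\) divides
\(m_\ell\). Therefore \(R\otimes_{\Z[\zeta]}\Bbbk\) is a nonzero finitely generated
\(\Bbbk\)-algebra. By the Nullstellensatz, it maps onto a finite extension
\(\Bbbk'\) of \(\Bbbk\). Base change gives a principal element of \(U_{\Bbbk'}\).

By Proposition~\ref{prop:criterion}, every \(B_N\) has a Troesch differential over
\(\Bbbk'\). By Proposition~\ref{prop:descent}, it has one over \(\Bbbk\). This proves
part (b).
\end{proof}

\end{document}
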